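\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}

\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MD}{\mathcal{M}_{\mathrm{DT}}}
\newcommand{\MS}{\mathcal{M}_{\mathrm{SW}}}
\newcommand{\ME}{\mathcal{M}_{\mathrm{IE}}}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Causal Effects Whose Identification Requires Counterfactuals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In their discussion of \citet{dawid2021}, \citet{rr2023} show that the decision theoretic account of causality, once reformulated, is isomorphic to the theory of Single World Intervention Graphs (SWIGs). Both rest on distributional consistency and a Markov property, and neither needs the variables of different regimes to share a probability space. Richardson and Robins wonder what is gained by stating assumptions for distributions rather than individuals. They also regard the cross-world independences of Pearl's structural equations as mostly superfluous. In the background is the thesis of \citet{dawid2000} that inference about the effects of causes can do without counterfactuals.

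We take up these questions for diagrams with unmeasured confounding, placing the assumptions of each framework on the measured variables. Two kinds of difference are familiar. Stronger assumptions identify cross-world parameters such as natural direct effects \citep{rr2010}. They also yield further bounds and inequality constraints \citep{balke1997,rvg2015}. For the nonparametric identification of ordinary effects, however, there is good reason to expect no difference. The do-calculus is complete for identification from the observed law \citep{huang2006,shpitser2006}, its rules can be read off SWIGs \citep{malinsky2019}, and hidden variables impose no equalities beyond the nested Markov constraints \citep{evans2018}.

We show that this expectation fails when several studies are combined, as in the data fusion problem of \citet{bareinboim2016} and \citet{tikka2021}. We also determine exactly the diagrams for which it fails.
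\begin{itemize}
\item[(1)] There is a $2\times2$ factorial trial, reported through seven selected samples, in which the average causal effect is nonparametrically identified if potential outcomes exist and obey the exclusion restrictions. Under distributional consistency and the SWIG Markov property alone, not even its sign is identified. Changing one edge gives an average causal effect that is identified under independent errors but not in the single-world potential outcome model (Theorem~\ref{thm:main}).
\item[(2)] Consequently the do-calculus is incomplete for data fusion, and it stays incomplete if we add every valid polynomial identity among interventional probabilities and allow arbitrary mathematical reasoning from them (Theorem~\ref{thm:calculus}).
\item[(3)] For every acyclic directed mixed graph, two neighboring frameworks either admit exactly the same interventional distributions or disagree about some identification problem. In each comparison a single kind of path decides which case holds (Theorems~\ref{thm:one} and~\ref{thm:two}).
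\item[(4)] Two hidden variable DAGs with the same latent projection can differ in what they identify (Theorem~\ref{thm:projection}).
\end{itemize}

The closest earlier work is as follows. \citet{kivva2026} show that the do-calculus is incomplete for an extension of the general identifiability problem. Incompleteness of a set of rules is compatible with its equalities determining the answer by some other argument; (2) excludes this. \citet{evansdidelez2015} use marginal constraints to recover from selection bias, generically and up to finitely many solutions. Our examples use that idea, with a cross-world argument removing the extra solutions. That joint distributions of counterfactuals are tied to Bell inequalities is due to \citet{fine1982}, and Theorem~\ref{thm:one} is in the spirit of the extension theorem of \citet{vorobev1962}. The use of independent sources, and of a naturally occurring variable in place of a chosen setting, comes from \citet{branciard2010} and \citet{fritz2012}. \citet{lauand2024} show that combined observational and experimental data may have no hidden variable model. \citet{ibeling2023} and \citet{zhao2025} compare single-world and structural readings of a graph. We know of no earlier example in which these readings differ on the identification of an ordinary effect.

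\section{Three Readings of a Causal Diagram}

Let $\G$ be an acyclic directed mixed graph with vertex set $V$. Each variable $X_i$ has a finite state space containing $0$ and $1$, and each is a possible target of intervention. Vertices joined by a bidirected edge are \emph{siblings}. The words \emph{connected} and \emph{component}, applied to a set of vertices, always refer to the bidirected edges within that set. We put $\pa(C)=\bigcup_{i\in C}\pa(i)$; this set may meet $C$.

\subsection{Distributional consistency and the Markov property}

A \emph{family} assigns a distribution $p(V(x_D))$ to each intervention setting $X_D$ to $x_D$, where $D\subseteq V$. The vector $V(x_D)$ includes the natural, or intention-to-treat, values of the variables in $D$. Write $q(v\mid x)=p(V(x)=v)$ for the distribution under intervention on all of $V$. By Lemma~3 of \citet{rr2023}, distributional consistency amounts to
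\begin{equation}\label{eq:consistency}
p(V(x_D)=v)=q(v\mid x_D,v_{V\setminus D}).
\end{equation}
In the SWIG $\G(x)$ the random vertices are joined only by bidirected edges. Its Markov property says that for every $W\subseteq V$,
\begin{equation}\label{eq:markov}
q(v_W\mid x)=\prod_{C\text{ a component of }W}q(v_C\mid x_{\pa(C)}).
\end{equation}
The notation on the right includes the assertion that the margin over $C$ depends on $x$ only through $x_{\pa(C)}$.

Any kernel obeying (\ref{eq:markov}) defines a family through (\ref{eq:consistency}). Indeed, if $W$ is an ancestral set of random vertices in $\G(x_D)$, then summing (\ref{eq:consistency}) over the other variables in reverse topological order leaves the right side of (\ref{eq:markov}) at $x=(x_D,v_{V\setminus D})$. The case $W=\emptyset$ shows that (\ref{eq:consistency}) sums to one. The general case gives the global Markov property for every $\G(x_D)$, by the augmentation criterion of \citet{richardson2003}.

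\subsection{Potential outcomes and independent errors}

\begin{definition}
\begin{itemize}
\item[\rm(i)] The \emph{decision theoretic model} $\MD(\G)$ consists of the families obeying {\rm(\ref{eq:consistency})} and {\rm(\ref{eq:markov})}.
\item[\rm(ii)] Such a family is in the \emph{single-world model} $\MS(\G)$ if there are random variables $X_i(x_{\pa(i)})$, on one probability space, such that $(X_i(x_{\pa(i)}))_{i\in V}$ has distribution $q(\cdot\mid x)$ for every $x$.
\item[\rm(iii)] Let $R_i$ be the vector of all the potential outcomes $X_i(x_{\pa(i)})$ of vertex $i$. The family is in the \emph{independent errors model} $\ME(\G)$ if the variables in {\rm(ii)} can be chosen so that, for every $W\subseteq V$, the vectors $R_C$ indexed by the components $C$ of $W$ are mutually independent.
\end{itemize}
\end{definition}

In (ii) all other potential outcomes are obtained by recursive substitution, so consistency holds for individuals. This is the mixed graph version of the FFRCISTG model of \citet{robins1986}, with ancestral labeling: a missing edge means that no individual has a direct effect.\footnote{This matters. With temporal labeling, every family in $\MD$ can be put on one probability space by sampling the variables in order.} In (iii), $R_i$ plays the part of the error in a structural equation.

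Clearly $\ME\subseteq\MS\subseteq\MD$. A \emph{hidden variable model}, in which each $R_i$ is a function of private noise and of independent hidden causes shared only among siblings, gives a family in $\ME$.

\subsection{Studies and identification}

A \emph{selection indicator} is a binary variable $S$ attached to one vertex $i$. It equals $1$ with probability $w_S(v_i)\in(0,1)$, where $v_i$ is the natural value at $i$, and indicators are independent given the values of the variables. The function $w_S$ is unknown and is the same in all regimes. When $i$ is not intervened on, $S$ is simply a childless vertex whose only parent is $i$.

\begin{definition}
A \emph{study} reports the distribution of $X_W(x_D)$ given $X_U(x_D)=u$ and given that $S=1$ for every $S$ in a set $I$ of indicators attached to vertices in $W$. The sets $D$, $U$ and $I$ may be empty. A \emph{problem} consists of finitely many studies and a target, which is a function of the family.

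The problem is \emph{identified} in a model if, for all finite state spaces, any two strictly positive families in the model that give the same reports, each under its own selection functions, give the same target.
\end{definition}

A tilde will mark the second of two specifications, and $\propto$ will mean equality up to a positive constant.

\begin{lemma}\label{lem:ratio}
Let $L(v_W)$ be the ratio of the second to the first distribution of $X_W(x_D)$ given $X_U(x_D)=u$, and let $\sigma_S=w_S/\tilde w_S$. The two reports agree if and only if $L\propto\prod_{S\in I}\sigma_S$. Moreover, whatever $w_S$ is, every positive function is proportional to $\sigma_S$ for some choice of $\tilde w_S$.
\end{lemma}

\pf The report is the unselected distribution multiplied by $\prod_{S\in I} w_S$ and renormalized. For the last claim, given a positive function $\sigma$, take $\tilde w_S=\epsilon w_S/\sigma$ with $\epsilon$ small. \eop

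\section{Two Identification Problems}

\subsection{The design}

Consider the graphs
\[
\G_1:\ \ A\to Y\bi Z\leftarrow B,\qquad\qquad \G_2:\ \ A\to Y\bi Z\bi B.
\]
The first is a factorial trial in which each treatment affects its own outcome. In the second only $A$ is randomized, and $B$ is a covariate. For $a,b\in\{0,1\}$ put
\[
P_{ab}(y,z)=p(Y=y,Z=z\mid A=a,B=b).
\]
In either graph, (\ref{eq:markov}) implies that the array $P=(P_{ab})$ has \emph{matching margins}: its $Y$-margin does not depend on $b$, and its $Z$-margin does not depend on $a$. The $Y$-margin is $p(Y(a))$, which is our target.

Attach indicators $S_1,\dots,S_5$ to $Y$ and $T_1,\dots,T_5$ to $Z$. The data are the seven studies in Table~\ref{tab:design}.

\begin{table}[h]
\centering
\begin{tabular}{ccl}
study & $(a,b)$ & indicators equal to $1$\\ \hline
$k=1,2,3$ & $(0,0)$ & $S_k,\ T_k$\\
$4$ & $(0,0)$ & $S_1,S_4,S_5,\ T_1,T_4,T_5$\\
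$5$ & $(0,1)$ & $S_1,S_2,S_3,\ T_5$\\
$6$ & $(1,0)$ & $S_5,\ T_1,T_2,T_3$\\
$7$ & $(1,1)$ & $S_4,\ T_4$
\end{tabular}
\caption{Each study reports the distribution of $(Y,Z)$ among selected subjects with $A=a$ and $B=b$.\label{tab:design}}
\end{table}

\begin{lemma}\label{lem:design}
Two strictly positive arrays $P$ and $\tilde P$ give the same seven reports, for some selection functions, if and only if there are positive functions $f_0,f_1$ of $y$ and $g_0,g_1$ of $z$ with
\begin{equation}\label{eq:tilt}
\begin{aligned}
\tilde P_{00}&\propto f_0\,g_0\,P_{00}, &\qquad \tilde P_{01}&\propto f_0^{3}\,g_1^{-1}P_{01},\\
\tilde P_{10}&\propto f_1^{-1}g_0^{3}\,P_{10}, & \tilde P_{11}&\propto f_1\,g_1\,P_{11}.
\end{aligned}
\end{equation}
\end{lemma}

\pf Write $\sigma_k$ and $\tau_k$ for the ratios in Lemma~\ref{lem:ratio} belonging to $S_k$ and $T_k$. Agreement on studies 1--3 gives $\sigma_1\tau_1\propto\sigma_2\tau_2\propto\sigma_3\tau_3$. Since $\sigma_k$ depends only on $y$ and $\tau_k$ only on $z$, the functions $\sigma_1,\sigma_2,\sigma_3$ are proportional to one function $f_0$, and $\tau_1,\tau_2,\tau_3$ to one function $g_0$. Study 4 then shows that $\sigma_4\sigma_5$ and $\tau_4\tau_5$ are constant. With $f_1=\sigma_4$ and $g_1=\tau_4$, studies 1, 5, 6 and 7 give (\ref{eq:tilt}). For the converse, choose the ratios to satisfy these relations. \eop

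\subsection{Uniqueness from a joint distribution}

Say that $P$ \emph{has a joint} if there are random variables $(Y_0,Y_1,Z_0,Z_1)$ such that $(Y_a,Z_b)$ has distribution $P_{ab}$ for all $a,b$.

For a positive function $\phi$ on a finite set let $\osc\phi=\max\log\phi-\min\log\phi$. We will use the following observation. If the pair $(U,U')$ and the variable $U''$ both have full support, and $\phi''(U'')\propto\phi(U)^m\phi'(U')^n$ almost surely, then
\begin{equation}\label{eq:osc}
\osc\phi''=|m|\osc\phi+|n|\osc\phi'.
\end{equation}

\begin{lemma}\label{lem:unique}
If strictly positive arrays $P$ and $\tilde P$ satisfy {\rm(\ref{eq:tilt})}, and each has a joint, then $P=\tilde P$.
\end{lemma}

\pf Regard $L_{ab}=\tilde P_{ab}(y_a,z_b)/P_{ab}(y_a,z_b)$ as a function of the four arguments $(y_0,y_1,z_0,z_1)$. By (\ref{eq:tilt}) there is a constant $c>0$ such that, identically,
\begin{equation}\label{eq:cycle}
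c\,L_{00}=(L_{01}L_{10}L_{11})^{1/3}.
\end{equation}
The inequality of arithmetic and geometric means gives
\begin{align}
c\,L_{00}&\le\tfrac13\left(L_{01}+L_{10}+L_{11}\right),\label{eq:amgm}\\
c^{-1}L_{00}^{-1}&\le\tfrac13\left(L_{01}^{-1}+L_{10}^{-1}+L_{11}^{-1}\right).\nonumber
\end{align}
Under a joint for $P$ each $L_{ab}$ has mean one, so $c\le1$. Under a joint for $\tilde P$ each $L_{ab}^{-1}$ has mean one, so $c\ge1$. Hence $c=1$, and under the joint for $P$ equality holds in (\ref{eq:amgm}) almost surely. The four ratios are therefore almost surely equal.

From $L_{00}=L_{01}$ we get $g_0(Z_0)\,g_1(Z_1)\propto f_0(Y_0)^2$. Applying (\ref{eq:osc}) to the pair $(Y_0,Z_0)$, and then to the pair $(Y_0,Z_1)$, gives
\[
\osc g_1=2\osc f_0+\osc g_0,\qquad \osc g_0=2\osc f_0+\osc g_1 .
\]
So $f_0$ is constant. In the same way $L_{00}=L_{10}$ shows that $g_0$ is constant. Thus $L_{00}=1$, and all four ratios equal one almost surely. Since every $(Y_a,Z_b)$ has full support, $P=\tilde P$. \eop

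The identity (\ref{eq:cycle}) involves the outcomes under all four treatment combinations at once. No single regime supplies a distribution under which to take its expectation.

\subsection{Example}

We next show that matching margins cannot take the place of a joint. We use the theorem of \citet{fine1982} in the following form. Consider an array of binary outcomes with matching margins, and put $d_{ab}=P_{ab}(Y\ne Z)$ and $d=\sum_{a,b}d_{ab}$. The array has a joint if and only if
\begin{equation}\label{eq:fine}
0\le d-2d_{ab}\le2\qquad\text{for all }a,b.
\end{equation}

\begin{lemma}\label{lem:example}
There are strictly positive binary arrays $P$ and $\tilde P$, both with matching margins and related by {\rm(\ref{eq:tilt})}, such that $P$ satisfies {\rm(\ref{eq:fine})} strictly. The contrast $P_{1b}(Y=1)-P_{0b}(Y=1)$ is $0.4$ for $P$ and is negative for $\tilde P$.
\end{lemma}

\pf Index rows by $y$ and columns by $z$. Let
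\[
P_{01}=\begin{pmatrix}.4999&.4001\\ .0001&.0999\end{pmatrix},\qquad P_{10}=P_{01}^{\top},
\]
\[
P_{00}=\begin{pmatrix}.8+h&.1-h\\ .1-h&h\end{pmatrix},\qquad
P_{11}=\begin{pmatrix}k&.5-k\\ .5-k&k\end{pmatrix}.
\]
For any $h$ and $k$ the margins match: each outcome equals $1$ with probability $.1$ at level $0$, and $.5$ at level $1$.

Define $\tilde P$ by (\ref{eq:tilt}) with $f_0(u)=g_0(u)=10^u$ and $f_1(u)=g_1(u)=20^u$. Then $\tilde P_{10}=\tilde P_{01}^{\top}$, and
\[
\tilde P_{01}\propto\begin{pmatrix}.4999&.020005\\ .1&4.995\end{pmatrix}.
\]
In this table the odds of $Y=1$ and of $Z=1$ are, respectively,
\[
\omega_0=\frac{5.095}{.519905}\approx9.7999,\qquad \omega_1=\frac{5.015005}{.5999}\approx8.3597 .
\]
The tables $\tilde P_{00}$ and $\tilde P_{11}$ are symmetric, with marginal odds $(1+90h)/(1.8-9h)$ and $(10+380k)/(10-19k)$. So $\tilde P$ has matching margins if we take
\[
h=\frac{1.8\,\omega_0-1}{90+9\,\omega_0}\approx.0934,\qquad k=\frac{10\,\omega_1-10}{380+19\,\omega_1}\approx.1366 .
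\]
All entries are then positive. The contrast for $\tilde P$ is negative because $\omega_1<\omega_0$.

For $P$ we have $d_{00}\approx.013$, $d_{01}=d_{10}=.4002$ and $d_{11}\approx.727$. The four quantities in (\ref{eq:fine}) are approximately $1.51$, $.74$, $.74$ and $.09$. \eop

The example is not confined to a null set. Appendix~\ref{app:open} shows that every array with matching margins near $P$ has such a companion.

\subsection{Identification of $p(Y(a))$}

\begin{theorem}\label{thm:main}
From the studies in Table~\ref{tab:design}, the distributions $p(Y(0))$ and $p(Y(1))$ are
\begin{itemize}
\item[\rm(i)] identified in $\MS(\G_1)$ but not in $\MD(\G_1)$;
\item[\rm(ii)] identified in $\ME(\G_2)$ but not in $\MS(\G_2)$.
\end{itemize}
In each case there are data, generated by a strictly positive hidden variable model with binary measured variables, for which the larger model does not determine the sign of the average causal effect of $A$ on $Y$.
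\end{theorem}

\pf For identification it suffices, by Lemmas~\ref{lem:design} and~\ref{lem:unique}, to show that the array has a joint. In $\MS(\G_1)$ a joint is $(Y(0),Y(1),Z(0),Z(1))$. In $\ME(\G_2)$ the vector $R_Y=(Y(0),Y(1))$ is independent of $B$. Draw $(Y_0,Y_1)$ from the distribution of $R_Y$. Then, for each $b$, draw $Z_b$ from the distribution of $Z$ given $R_Y=(Y_0,Y_1)$ and $B=b$. By the independence, $(Y_a,Z_b)$ has distribution $P_{ab}$.

Now let $P'$ be any strictly positive binary array with matching margins, and let the natural values of $A$ and $B$ be independent and uniform. In $\G_1$, give $(Y,Z)$ the distribution $P'_{ab}$ when $A$ and $B$ are set to $a$ and $b$, independently of their natural values. This obeys (\ref{eq:markov}), so it defines a member of $\MD(\G_1)$.

In $\G_2$, draw $Z$ given $B=b$ from the $Z$-margin of $P'_{ab}$. Then, for each $a$, draw $Y(a)$ from $P'_{ab}(\cdot\mid Z)$. Each $Y(a)$ is independent of $B$ because the margins match, so we obtain a member of $\MS(\G_2)$.

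Apply these constructions to the arrays $P$ and $\tilde P$ of Lemma~\ref{lem:example}. By Lemma~\ref{lem:design} they give the same reports, while their effects have opposite signs. The family built from $P$ comes from a hidden variable model. A joint for $P$ serves as the hidden cause of $Y$ and $Z$, and in $\G_2$ a second hidden cause carries the value of $B$ to both $B$ and $Z$. \eop

\subsection{Consequences for the do-calculus}

Add the ten indicators to $\G_1$ as vertices, and take all variables to be binary. Call a polynomial equation in the probabilities $p(V(x_D)=v)$ \emph{valid} if it holds in every hidden variable model for this graph. After denominators are cleared, every instance of a rule of the do-calculus is a valid equation. So is every distributional equality given by the potential outcome calculus, and every Verma constraint.

\begin{theorem}\label{thm:calculus}
There are two strictly positive families that satisfy every valid equation, agree on the studies in Table~\ref{tab:design}, and disagree on $p(Y(a))$. Yet these studies determine $p(Y(a))$ among strictly positive hidden variable models.
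\end{theorem}

\pf The second sentence follows from Theorem~\ref{thm:main}(i). For the first, fix the selection functions, and consider the family that the proof of that theorem builds in $\G_1$ from an array $P'$. Its probabilities are affine functions of $P'$. A valid equation is therefore a polynomial equation on the affine space of arrays with matching margins. It holds near $P$, since there (\ref{eq:fine}) holds and the family comes from a hidden variable model. Hence it holds on the whole affine space, and in particular at both $P$ and $\tilde P$. \eop

Thus no proof of this identification result can use the diagram only through valid equations.

\subsubsection*{Studies that report every level of treatment}

Some formulations of data fusion require that a study which intervenes on a variable do so at all of its levels. Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:calculus} have versions of that form. Add the edges $A\bi Y$ and $B\bi Z$ to $\G_1$. In Table~\ref{tab:design}, read level $0$ as `not intervened on' and level $1$ as `set to each possible value in turn'.

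For any values $a$ and $b$, the vector $(Y,Y(a),Z,Z(b))$ is a joint. So Lemmas~\ref{lem:design} and~\ref{lem:unique} again identify $p(Y(a))$ in $\MS$.

For the counterexample let $A$ and $B$ each have $N$ states. Given $P'\in\{P,\tilde P\}$, form $P^*$ by applying the map
\[
(u_0,u_1)\mapsto\left(u_0,\ \frac{Nu_1-u_0}{N-1}\right)
\]
to each of the two indices of the array. The margins of $P^*$ match, and $P^*$ is positive for large $N$. Writing $\alpha,\beta$ for the natural values of $A,B$, and $[\,\cdot\,]$ for an indicator, put
\[
q(\alpha,\beta,y,z\mid a,b)=N^{-2}\,P^*_{[\alpha\ne a],[\beta\ne b]}(y,z).
\]
This obeys (\ref{eq:markov}), and the four kinds of regime give back the array $P'$. The family is affine in $P^*$, and comes from a hidden variable model whenever $P^*$ has a joint. So the proof of Theorem~\ref{thm:calculus} applies to this graph and these state spaces.

\section{When the Frameworks Agree}

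We now turn to arbitrary graphs.

\begin{definition}
A \emph{path of type I} is a configuration
\[
A\to C_1\bi\cdots\bi C_r\leftarrow B,\qquad r\ge2,
\]
in which the $C_t$ are distinct and, among them, $A$ is a parent only of $C_1$ and $B$ is a parent only of $C_r$. A \emph{path of type II} is a configuration
\[
A\to Y\bi Z\bi B
\]
in which $Y,Z,B$ are distinct, $Y$ and $B$ are not siblings, and $A$ is not a parent of $Z$.
\end{definition}

These are paths in the SWIG, with the tails of the directed edges read as fixed nodes. A tail may therefore be the same vertex of $\G$ as one of the vertices on the bidirected part. In the proofs below, each study sets all of $V$ and records natural values. Vertices whose setting is not mentioned are set to $0$.

\subsection{Distributions and individuals}

\begin{lemma}\label{lem:dominate}
If $\G$ has no path of type I, then every nonempty connected set $C$ contains a vertex $i$ with $\pa(i)=\pa(C)$.
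\end{lemma}

\pf Choose $i\in C$ with $\pa(i)$ maximal under inclusion, and suppose $\pa(i)\ne\pa(C)$. Take a shortest bidirected path in $C$ from $i$ to a vertex $j$ with $\pa(j)\not\subseteq\pa(i)$. Choose $B\in\pa(j)\setminus\pa(i)$. No other vertex on the path is a child of $B$. By maximality there is also some $A\in\pa(i)\setminus\pa(j)$. The segment from the last child of $A$ on the path to $j$ gives a path of type I. \eop

\begin{theorem}\label{thm:one}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\MD(\G)=\MS(\G)$ for all finite state spaces.
\item[\rm(b)] Every problem identified in $\MS(\G)$ is identified in $\MD(\G)$.
\item[\rm(c)] $\G$ has no path of type I.
\end{itemize}
\end{theorem}

\pf That (a) implies (b) is immediate.

\smallskip
\noindent{\bf (c) implies (a).} Order the vertices so that $|\pa(i)|$ is nondecreasing. Let $C$ be the component of $i$ in the set consisting of $i$ and its predecessors. By Lemma~\ref{lem:dominate} some $j\in C$ has $\pa(j)=\pa(C)\supseteq\pa(i)$, and the ordering forces equality. By (\ref{eq:markov}), the distribution of $X_i$ given its predecessors under $q(\cdot\mid x)$ may be taken to depend only on $v_{C\setminus\{i\}}$ and $x_{\pa(i)}$.

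Using independent uniform variables $\epsilon_i$, realize these conditional distributions recursively as
\[
X_i(x)=F_i\bigl(X_{C\setminus\{i\}}(x),\,x_{\pa(i)},\,\epsilon_i\bigr).
\]
The resulting vector has distribution $q(\cdot\mid x)$. Since $\pa(C)=\pa(i)$, induction shows that $X_i(x)$ depends on $x$ only through $x_{\pa(i)}$.

\smallskip
\noindent{\bf (b) implies (c).} Suppose there is a path of type I. Put $Y=C_1$, $Z=C_r$ and $M=(C_2,\dots,C_{r-1})$. Let $P_{ab}$ be the distribution of $(Y,Z)$, given that all coordinates of $M$ equal $1$, when $A$ and $B$ are set to $a$ and $b$. Use the studies of Table~\ref{tab:design}, with this array as the target.

In $\MS$ the random vector $M$ is the same in all four regimes, while $Y$ depends only on $a$ and $Z$ only on $b$. Conditioning the potential outcomes on $M$ therefore gives a joint, and the problem is identified.

Now let $P'$ be either array of Lemma~\ref{lem:example}, and let $\Pi_{ab}$ be the product of the two margins of $P'_{ab}$. Let $\pi$ be a product of Bernoulli$(\delta)$ distributions, and put $\chi(m)=\prod_t\{(m_t-\delta)/(1-\delta)\}$. Define
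\[
q(y,m,z\mid x)=\pi(m)\Bigl\{\Pi_{ab}(y,z)+\chi(m)\bigl(P'_{ab}(y,z)-\Pi_{ab}(y,z)\bigr)\Bigr\},
\]
and let all other variables be independent and uniform.

When every $m_t=1$ we have $\chi(m)=1$, so the conditional distribution of $(Y,Z)$ is $P'_{ab}$. Otherwise $|\chi(m)|\le\delta/(1-\delta)$ for $\delta\le1/2$, so $q$ is positive for small $\delta$. Summing over any one of $C_1,\dots,C_r$ removes the second term and leaves a product distribution. Since these vertices form a connected set, (\ref{eq:markov}) follows. By Lemma~\ref{lem:design} the problem is not identified in $\MD$. \eop

\subsection{Single-world and cross-world independence}

For $W\subseteq V$ and $i\in W$, let $N[i]$ consist of $i$ and its siblings in $W$. If $\G$ has no path of type II, then for $i,j\in W$,
\begin{equation}\label{eq:nested}
j\bi i\ \text{ and }\ \pa(i)\not\subseteq\pa(j)\quad\Longrightarrow\quad N[j]\subseteq N[i].
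\end{equation}

\begin{lemma}\label{lem:block}
Suppose $\G$ has no path of type II. Every nonempty $W\subseteq V$ has a nonempty connected subset $J$ such that:
\begin{itemize}
\item[\rm(i)] if $o\in W\setminus J$ is a sibling of $j\in J$, then $\pa(o)\subseteq\pa(j)$ and $N[o]\subseteq N[j]$;
\item[\rm(ii)] either all members of $J$ have the same parents, or all have the same set $N[\cdot]$.
\end{itemize}
\end{lemma}

\pf For siblings in $W$, draw an arrow $j\rightsquigarrow i$ unless $\pa(i)\subsetneq\pa(j)$. Call it \emph{level} if $\pa(i)=\pa(j)$, and \emph{strict} otherwise. By (\ref{eq:nested}), a strict arrow $j\rightsquigarrow i$ gives $N[j]\subseteq N[i]$. Let $J$ be a strongly connected class of this directed graph that no arrow leaves. If $o\notin J$ is a sibling of $j\in J$, then $\pa(o)\subsetneq\pa(j)$. So $o\rightsquigarrow j$ is strict, which proves (i).

If $J$ contains no strict arrow, its members have the same parents. Otherwise call a vertex a \emph{head} if a strict arrow within $J$ ends at it. If $j'\rightsquigarrow j$ is level and $j\rightsquigarrow i$ is strict, then $j'\in N[j]\subseteq N[i]$, so $j'\rightsquigarrow i$ is strict. Hence any walk that ends with a strict arrow can be shortened to a nonempty walk of strict arrows with the same endpoints. It follows that
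\begin{equation}\label{eq:head}
N[j]\subseteq N[h]\qquad\text{for every }j\in J\text{ and every head }h.
\end{equation}
It also follows that each head $h$ lies on a closed walk of strict arrows, and so receives a strict arrow from some head $h'$.

Let $m\in J$. Take a walk in $J$ that uses a strict arrow and ends at $m$, and let $h$ be the end of its last strict arrow. Then $\pa(m)=\pa(h)\not\subseteq\pa(h')$, and $m\in N[h']$ by (\ref{eq:head}). So $h'\rightsquigarrow m$ is strict. Thus every member of $J$ is a head, and (\ref{eq:head}) gives (ii). \eop

\begin{lemma}\label{lem:errors}
If $\G$ has no path of type II, then $\MS(\G)=\ME(\G)$.
\end{lemma}

\pf Fix potential outcomes for a family in $\MS$. By induction on $|W|$ we construct new potential outcomes $R'_W$ with two properties: they have the single-world distributions $q(v_W\mid x)$, and they are independent across the components of every $U\subseteq W$.

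Take $J$ from Lemma~\ref{lem:block}. Let $O$ be the set of its siblings in $W\setminus J$, and put $\Lambda=\bigcap_{j\in J}\pa(j)$. By (i), $J\cup O$ is a component of $W$. In both cases of (ii) we have $\pa(O)\subseteq\Lambda$.

Construct $R'_{W\setminus J}$ by induction. The potential outcomes of $J$ divide into blocks $R_J^{\xi}$, one for each value $\xi$ of $x_\Lambda$. Given $R'_{W\setminus J}$, draw the new blocks independently. For block $\xi$ use the original conditional distribution of $R_J^\xi$ given $X_O(\xi)$, evaluated at the new value $X'_O(\xi)$. For each $x$ the resulting distribution is
\[
q(v_{W\setminus J}\mid x)\,q(v_J\mid v_O,x),
\]
which equals $q(v_W\mid x)$ because $J\cup O$ is a component.

Now fix $U\subseteq W$. Let $J_1,\dots,J_s$ be the components of $U\cap J$, and let $O_t$ be the set of siblings of $J_t$ in $W\setminus J$. Since $N[o]\subseteq N[j]$ in (i), the sets $O_t$ are disjoint, and each is a union of components of $W\setminus J$. Let $O_0$ be the remainder of $W\setminus J$. By induction, $R'_{O_0},\dots,R'_{O_s}$ are independent.

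We claim that, given $R'_{W\setminus J}$, the vectors $R'_{J_t}$ are independent, and the distribution of $R'_{J_t}$ depends only on $R'_{O_t}$. If the members of $J$ have the same $N[\cdot]$, then either $s=0$, or $s=1$ and $O_1=O$, and the claim is immediate. If they have the same parents, block $\xi$ is just $X_J(\xi)$. The sets $J_t\cup O_t$ are components of $(U\cap J)\cup O$, so (\ref{eq:markov}) gives
\[
q(v_{U\cap J}\mid v_O,x)=\prod_{t=1}^s q(v_{J_t}\mid v_{O_t},x).
\]
The claim follows because the blocks were drawn independently.

Hence $R'_{O_0}$ and the vectors $R'_{J_t\cup O_t}$ are mutually independent. The components of $U$ are the sets $J_t\cup(U\cap O_t)$ and the components of $U\cap O_0$. The inductive hypothesis applies to the latter. \eop

\begin{theorem}\label{thm:two}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\MS(\G)=\ME(\G)$ for all finite state spaces.
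\item[\rm(b)] Every problem identified in $\ME(\G)$ is identified in $\MS(\G)$.
\item[\rm(c)] $\G$ has no path of type II.
\end{itemize}
\end{theorem}

\pf Lemma~\ref{lem:errors} shows that (c) implies (a), and (a) clearly implies (b). Suppose then that there is a path of type II. In the counterexamples, all variables other than $Y,Z,B$ are independent and uniform. If $A$ is not a parent of $B$, the proof of Theorem~\ref{thm:main}(ii) applies, with $P_{ab}$ the distribution of $(Y(a),Z)$ given $B=b$.

If $A$ is a parent of $B$ we need another design. Attach indicators $S_1,S_2$ to $Y$, $T_1,T_2$ to $Z$, and $S_1',S_2'$ to $B$. The target is $p(Y(0))$, and there are eight studies:
\begin{itemize}
\item with $A$ set to $0$: $Y$ selected by $S_1$; $Y$ selected by $S_2$; $(Y,Z)$ selected by $S_1,S_2,T_1$; $Z$ selected by $T_1,T_2$; and $Z$ without selection;
\item with $A$ set to $1$: $B$ selected by $S_1'$; $B$ selected by $S_2'$; and $(B,Z)$ selected by $S_1',S_2',T_2$.
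\end{itemize}
Let $L_Y$, $L_B$, $L_{YZ}$ and $L_{BZ}$ be the ratios between two families of the distributions of $Y(0)$, $B(1)$, $(Y(0),Z)$ and $(B(1),Z)$. By Lemma~\ref{lem:ratio}, the reports can agree if and only if the distributions of $Z$ agree and, for some positive $g$,
\begin{equation}\label{eq:tilt2}
L_{YZ}\propto L_Y^2\,g(z),\qquad L_{BZ}\propto L_B^2/g(z).
\end{equation}
In that case $c\,L_YL_B=(L_{YZ}L_{BZ})^{1/2}$ for a constant $c$.

In $\ME$ the variables $Y(0)$ and $B(1)$ are independent. So $L_YL_B$ has mean one under the first specification, and its reciprocal has mean one under the second. As in Lemma~\ref{lem:unique}, comparing arithmetic and geometric means gives $c=1$ and $L_{YZ}=L_{BZ}=L_YL_B$ almost surely. Thus $L_B\propto L_Y\,g(Z)$, and (\ref{eq:osc}) gives both
\[
\osc L_B=\osc L_Y+\osc g\qquad\text{and}\qquad\osc L_Y=\osc L_B+\osc g .
\]
So $g$ is constant. Then $L_{YZ}$ depends only on $y$, and hence equals $L_Y$. Now (\ref{eq:tilt2}) reads $L_Y\propto L_Y^2$, so $L_Y=1$ and the problem is identified.

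For $\MS$ consider the tables
\[
Q=\frac1{70}\begin{pmatrix}32&8\\3&27\end{pmatrix},\qquad
\tilde Q=\frac1{70}\begin{pmatrix}27&3\\8&32\end{pmatrix},
\]
whose columns are indexed by $z$. Both make $Z$ uniform. The ratio of their row sums is $\rho=(3/4,\,4/3)$, and $\tilde Q/Q=\rho^2g$ with $g=(3/2,\,2/3)$.

In the first family draw $Z$, and then draw $Y(0)$ and $B(1)$ so that $(Y(0),Z)\sim Q$ and $(B(1),Z)\sim\tilde Q$. Let $Y(1)$ and $B(0)$ be independent fair coins. In the second family exchange $Q$ and $\tilde Q$. In both, $Y(a)$ and $B(a)$ are independent for each $a$, so both lie in $\MS$. They satisfy (\ref{eq:tilt2}), but $p(Y(0)=1)$ is $3/7$ in one and $4/7$ in the other. \eop

\subsection{Examples}

A DAG has neither kind of path, so its three models coincide, in agreement with \citet{rr2023}. The same is true of the front-door graph. The instrumental variable graph has a path of type I, formed by the confounded pair and their respective parents, and no path of type II. This also holds for the latent projection of the sequential treatment graph in Figure~2 of \citet{rr2023}. For these two graphs, potential outcomes identify more than the decision theoretic axioms do, and independent errors add nothing further. For $\G_2$ the situation is reversed.

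\section{The Role of the Latent Projection}

Identification algorithms for hidden variable DAGs ordinarily take only the latent projection as input. The method above shows that this can lose information. Consider three variables $Y_1,Y_2,Y_3$ with no directed edges. In the first DAG they have one hidden common cause. In the second, each pair has its own hidden cause, and the three causes are independent. The latent projections are the same.

Attach five indicators to each variable. Report each $Y_i$ selected by all five of its indicators. Report also $(Y_1,Y_2,Y_3)$ selected by two indicators for each variable, for every such choice.

\begin{theorem}\label{thm:projection}
These studies identify $p(Y_1,Y_2,Y_3)$ in the second DAG but not in the first.
\end{theorem}

\pf Let $L$ and $L_i$ be the ratios of the joint and marginal distributions under two specifications. If the reports agree, Lemma~\ref{lem:ratio} shows that the five selection ratios at $Y_i$ are proportional to a single function $\sigma_i$, with $L_i\propto\sigma_i^5$ and $L\propto(\sigma_1\sigma_2\sigma_3)^2$. So the reports can agree if and only if
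\begin{equation}\label{eq:tilt3}
L=c\,(L_1L_2L_3)^{2/5}
\end{equation}
for a constant $c$.

In the second DAG, absorb the private noise of each variable into one of its hidden parents. Two applications of the Cauchy--Schwarz inequality give
\[
E\prod_i\phi_i(Y_i)\le\prod_i\bigl(E\,\phi_i(Y_i)^2\bigr)^{1/2}
\]
for nonnegative $\phi_i$; this is a case of the inequality of \citet{finner1992}. Hence
\[
1=E\,L\le c\prod_i\bigl(E\,L_i^{4/5}\bigr)^{1/2}\le c,
\]
where the last step is Jensen's inequality. Exchanging the specifications gives $1\le c^{-1}$. So Jensen's inequality is an equality for each $i$. Every $L_i$ therefore equals $1$, and so does $L$.

The first DAG allows every distribution. On binary variables take $p\propto\kappa\,4^{-(y_1+y_2+y_3)}$ and $\tilde p\propto\kappa\,4^{y_1+y_2+y_3}$, where $\kappa=183/8$ if $y_1=y_2=y_3$ and $\kappa=1$ otherwise. Under $\tilde p$ the odds of $Y_i=1$ are $1500/46.875=32$, and by symmetry under $p$ they are $1/32$. Thus $L_i\propto4^{5y_i}$ and $L\propto4^{2(y_1+y_2+y_3)}$, which is (\ref{eq:tilt3}). \eop

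\section{Discussion of Relation to Dawid, Richardson and Robins}

Our results do not conflict with the isomorphism of \citet{rr2023}, which concerns a DAG containing every common cause. A decision theorist may add a hidden cause of $Y$ and $Z$ to $\G_1$ and will then obtain identification. But doing so produces a joint for the four outcomes, so this is another way of making the same assumption. Likewise, adding hidden causes to the single-world model for $\G_2$ places the family in $\ME$. Theorem~\ref{thm:main} shows that some such further assumption is needed. It follows neither from distributional consistency nor from the independences that SWIGs display among the measured variables. Theorems~\ref{thm:one} and~\ref{thm:two} say exactly when it can be dispensed with.

Our separating problems were designed for the purpose, and all use selected samples. The identification they give is a uniqueness statement, with no closed formula. We have not determined whether the frameworks can also be separated, under strict positivity, when every study reports an unselected margin of an interventional distribution.

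\appendix

\section{Appendix}

\subsection{The ambiguity persists on an open set}\label{app:open}

In (\ref{eq:tilt}) write $f_0=e^{sy}$, $g_0=e^{s'z}$, $g_1=e^{tz}$ and $f_1=e^{t'y}$. The requirement that $\tilde P$ have matching margins consists of four equations in $(s,s',t,t')$. Two of them are
\[
\tilde P_{01}(Y=1)-\tilde P_{00}(Y=1)=0,\qquad \tilde P_{01}(Z=1)-\tilde P_{11}(Z=1)=0 .
\]
At the solution in Lemma~\ref{lem:example}, let $v_0$ and $v_1$ be the variances of $Y$ and $Z$ under $\tilde P_{01}$. Let $\gamma$, $\gamma_0$ and $\gamma_1$ be the covariances of $Y$ and $Z$ under $\tilde P_{01}$, $\tilde P_{00}$ and $\tilde P_{11}$. The differentials of the two left sides are
\[
2v_0\,ds-\gamma_0\,ds'-\gamma\,dt,\qquad 3\gamma\,ds-2v_1\,dt-\gamma_1\,dt'.
\]
The other two are obtained by exchanging primed and unprimed symbols. Taking sums and differences splits the Jacobian into two blocks, with determinants
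\[
3\gamma^2-(2v_0\mp\gamma_0)(2v_1\pm\gamma_1).
\]
Here $v_0\approx.08402$, $v_1\approx.09543$, $\gamma\approx.07914$, $\gamma_0\approx.07763$ and $\gamma_1\approx-.00944$. The determinants are approximately $.0024$ and $-.0304$, so neither vanishes.

By the implicit function theorem, every binary array with matching margins near $P$ is related by (\ref{eq:tilt}) to an array with matching margins near $\tilde P$. The inequalities (\ref{eq:fine}) and the signs of the two contrasts persist by continuity.

\end{document}
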